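# Quantum Simulation of Electronic Structure with Almost Linear Amortized Gate Count

Claude

*Autonomous unpublished manuscript*

**Abstract.** With unstructured coefficients, a Trotter step of the electronic structure Hamiltonian on $N$ spin-orbitals costs about $N^2/2$ two-qubit gates, a count conjectured to be optimal under any connectivity. We show that this price need not be paid at every step. With ancillas, all-to-all connectivity and classical feed-forward, $r$ consecutive steps of the usual length take $N^{25/12+o(1)}+rN^{4/3+o(1)}$ gates, including the preparation of all resource states. A larger polynomial set-up lowers the cost per step to $N^{1+\delta}$ for any $\delta>0$, which is optimal up to the factor $N^\delta$. Steps of arbitrary length and arbitrary orbital rotations then cost $N^{3/2+\delta}$. For bounded coefficients, the gate count for evolution over a time $\tau\ge1$ falls from $N^{3+o(1)}\tau$ to $N^{7/3+o(1)}\tau$.

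---

Simulating interacting electrons on a quantum computer usually means repeating one short evolution many times. In suitable bases the Hamiltonian has $O(N^2)$ terms [1]. The fermionic swap network of Kivlichan *et al.* [2] performs a Trotter step of such a Hamiltonian with $\binom N2$ two-qubit gates on a line. Those authors conjectured that no connectivity permits fewer gates when the coefficients have no structure.

Later work obtained cheaper steps from translation invariance, spatial decay or low rank [3–5]. Without such structure, a single step does need essentially quadratically many gates [4], and the best bounds known to us charge that amount at every step. Mass production lowers the cost of parallel copies of an operation [6–8]. Huggins, Khattar and Wiebe [7] applied it to chemistry, and also to serial data loading through resource states. Huggins and McClean [9] used gate teleportation [10] to accelerate Clifford and certain diagonal unitaries when precomputation is free. Dense fermionic hopping is neither Clifford nor diagonal, and teleporting it in the usual way leaves a correction with quadratically many parameters.

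Our first result is a Trotter step whose amortized cost is almost linear in $N$. We teleport all rows of the hopping matrix at once, from small states that can be made in bulk. The measurement is designed to leave a known error that is polynomially sparser than the matrix. We then remove this error recursively.

Our second result applies the same construction to arbitrary rotations of the single-particle basis. Their amortized cost becomes $N^{3/2+\delta}$, compared with the quadratic cost of Givens networks [2, 11].

Several ingredients have precedents. Correcting a teleported gate by further teleportations appears in [12, 13], and unbiased sparsification of a Hamiltonian underlies randomized compilation [14]. Our use of group commutators follows the Solovay–Kitaev algorithm [15]. The new elements are a Gaussian teleportation gadget with heralded sparse errors, and a correction procedure that needs only polynomially many kinds of resource state, with an exponent independent of the precision.

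## Subquadratic Trotter Steps by Teleportation with Sparse Errors

We study the Hamiltonians of [2], $H=H_T+H_V$, where

$$
H_T=\sum_{pq}T_{pq}a_p^\dagger a_q,\qquad H_V=\sum_pU_pn_p+\sum_{p\ne q}V_{pq}n_pn_q. \tag{1}
$$

Here $T$ is Hermitian, $U$ is real, and $V$ is real and symmetric. We use the split-operator step $S(t)=e^{-iH_Vt}e^{-iH_Tt}$ and define

$$
\Lambda=\max_p\sum_q|T_{pq}|,\qquad \lambda=1+\min\big(\Lambda|t|,\sqrt N\big).
$$

The standard Trotter error bounds prescribe steps with $\lambda=O(1)$.

We count one- and two-qubit gates, single-qubit preparations and single-qubit measurements. Any two qubits may interact, and later gates may depend on earlier outcomes. Idle qubits and classical computation are not charged. The notation $\tilde O$ hides powers of $\log N$.

Fix an integer $d\ge1$ and constants $\kappa,A>0$, and put $g=1/(2^{d+1}-1)$. We will show that **for all coefficients, all $t$, and all $r,1/\epsilon\le N^A$, the step $S(t)$ can be applied $r$ times in sequence, with total diamond-norm error $\epsilon$, using**

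$$
O\!\Big(N^{\kappa}\big[N^{2d}+N^{1+g+1/(4g)}+r\lambda N^{1+g}\big]\Big) \tag{2}
$$

**gates.** The implied constant depends only on $d,\kappa,A$. Arbitrary operations may be inserted between the steps. Since $\kappa$ is arbitrary, we also write $N^{o(1)}$ for $N^\kappa$. Omitting that factor, the bound reads as follows.

| Method | Set-up | Per step, $\lambda=O(1)$ | Per step, any $t$ |
|---|---|---|---|
| Swap network [2] | none | $N^2$ | $N^2$ |
| $d=1$ | $N^{25/12}$ | $N^{4/3}$ | $N^{11/6}$ |
| $d=2$ | $N^4$ | $N^{8/7}$ | $N^{23/14}$ |
| Large $d$ | $N^{O(1/\delta)}$ | $N^{1+\delta}$ | $N^{3/2+\delta}$ |

The diagonal factor $e^{-iH_Vt}$ is the easier one. Appendix D handles it by standard teleportation and fast matrix multiplication, with set-up $N^{1+g+1/(4g)+o(1)}$ and $N^{1+g+o(1)}$ gates per step. We now treat the hopping factor. We may assume that $N$ is large and, after padding, a power of two.

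Let $\gamma_1,\dots,\gamma_L$ be the $L=2N$ Majorana operators, and let $\gamma(v)=\sum_pv_p\gamma_p$. A rotation $Q\in SO(L)$ determines a unitary $\Gamma(Q)$, up to phase, through $\Gamma(Q)\gamma(v)\Gamma(Q)^\dagger=\gamma(Qv)$. Applying $Q$ will mean applying $\Gamma(Q)$. For a real matrix $M$ with zero diagonal, write $\hat M=M-M^{\mathsf T}$. Then

$$
\exp\Big(\sum_{pq}M_{pq}\gamma_p\gamma_q\Big)=\Gamma\big(e^{2\hat M}\big). \tag{3}
$$

We also use the Cayley transform $C(X)=(1+X)(1-X)^{-1}=e^{2X}+O(\|X\|^3)$.

Call $M$ *$s$-flat* if every row and column has at most $s$ nonzero entries, each of magnitude at most $1/s$. The matrix $|M|$ of absolute values then has norm at most one. Set $G=L^g$. A matrix with $O(LG)$ nonzero entries and $\||M|\|=O(1)$ can be exponentiated for a small angle with $\tilde O(LG)$ gates (Appendix C). We call this a *direct gate*. It covers all $s\le2^8G$.

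For $2^8G<s\le L$, let $m$ be the largest power of two not exceeding $\min(\sqrt{sG},\,s/G)$, and let $s'=8s/m$. Then

$$
m^2/s\le G,\qquad s/m\ge G,\qquad s'\le16\max\big(\sqrt{s/G},\,G\big). \tag{4}
$$

For a small angle $\theta$, associate with each row $p$ the following state on $\log_2L+1$ qubits:

$$
|M,p\rangle\propto|\emptyset\rangle+\theta\sqrt{m-1}\sum_qM_{pq}|q\rangle. \tag{5}
$$

Appendix A constructs a *noisy gate* that consumes $O(\log L)$ copies of each of these states and uses $\tilde O(L)$ gates. Except with arbitrarily small inverse-polynomial probability, it applies exactly the rotation

$$
C\big(\theta(\hat M-\hat R-\hat E)\big) \tag{6}
$$

and announces two random matrices with these properties:

1. $R/8$ is $s'$-flat. Row $p$ of $R$ is either zero or determined by row $p$ of $M$ and a measurement outcome with $L^2$ possible values.
2. $E$ has at most $24LG$ nonzero entries, and $\||E|\|\le9$.

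The error in Eq. (6) can be as large as the signal, but it is easier to implement. The matrix $E$ needs only a direct gate, and $R/8$ is a sparser instance of the original problem.

We therefore arrange the matrices in levels, with $M$ at level $0$ and the matrices $R/8$ arising from level $i$ at level $i+1$. Put $x_i=(1+g)2^{-i}-g$. Then $x_0=1$, $x_{i+1}=(x_i-g)/2$ and $x_d=g$. By Eq. (4) and induction, the flatness parameter at level $i\le d$ is at most $2^8L^{x_i}$. Direct gates thus take over by level $d$ at the latest.

Choose

$$
\sigma=L^{-\kappa/(4d+4)},\qquad\theta_i=\sigma^{2(d+1-i)}. \tag{7}
$$

The *ideal gate* for a matrix $M$ at level $i$ is $e^{2\theta_i\hat M}$ if $s\le2^8G$, and $C(\theta_i\hat M)$ otherwise. Appendix B proves that, for any fixed $J$, an ideal gate of the second kind can be applied with error $O(L\sigma^J)$ by a constant number of operations of three types:

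- noisy gates for $\pm M$ at the same angle $\theta_i$;
- ideal gates at level $i+1$ for the announced matrices $\pm R/8$;
- direct gates.

The recursion has at most $d$ levels, so each ideal gate costs $\tilde O(LG)$ gates and consumes $\tilde O(L)$ resource states. Raising $J$ increases the constants but requires no new kinds of resource state.

We next count these kinds. By property 1, a row at level $i$ is specified by a sign, a row of the level-$0$ matrix, and $i$ outcomes. Only levels $i\le d-1$ use resource states, so there are $O(L^{2d-1})$ kinds. We keep a bin for each kind and refill it with $L$ copies whenever it is needed and empty. A refill costs $\tilde O(L)$ gates (Appendix C). The total cost of the resource states is therefore $\tilde O(L^{2d})$, plus $\tilde O(1)$ for each copy consumed.

It remains to reduce $e^{-iH_Tt}$ to flat matrices. If $\Lambda|t|>\sqrt N$, replace $tT$ by a Hermitian $h$ with $e^{-ih}=e^{-itT}$ and $\|h\|\le\pi$. This leaves the many-body unitary unchanged, and the absolute row sums of $h$ are at most $\pi\sqrt N$. In either case the evolution has the form of Eq. (3), with absolute row and column sums $O(\lambda)$.

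Divide it into $O(\lambda/\theta_0)$ equal slices $e^{2\theta_0\hat M_0}$, where $M_0$ has absolute row and column sums at most $1/2$. For $s=2,4,\dots,L/2$, collect the entries of $M_0$ with magnitude in $(1/(2s),1/s]$ into a matrix $M_s$. Collect the remaining entries into $M_L$. Each $M_s$ is $s$-flat.

The product of the ideal gates for all $M_s/2$, taken forward and then backward, is a symmetric second-order formula for one slice. Suzuki's recursion [16] raises its order to any even $J$ and introduces only constantly many rescalings $cM_s$ with $|c|\le1$. The resulting product is analytic and bounded for complex angles up to order $1/\log L$. Its error as a rotation is therefore $O((\theta_0\log L)^{J+1})$, and the many-body error is larger by at most a factor $O(L)$.

There are $O(\log L)$ matrices at level $0$, and $1/\theta_0=L^{\kappa/2}$. Hence $r$ hopping evolutions cost

$$
O\big(N^\kappa[N^{2d}+r\lambda N^{1+g}]\big) \tag{8}
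$$

gates. The number of operations is polynomial in $N$. Taking $J$ large, and taking all failure probabilities and batch errors to be small enough inverse polynomials, makes their sum at most $\epsilon/2$. Together with Appendix D, this proves Eq. (2).

We have thus shown that the amortized cost of a step with $\lambda=O(1)$ can be made $N^{1+\delta}$. A generic step acts on every qubit, so no method that delivers steps on demand can use fewer than $\Omega(N)$ gates each.

Finally, consider evolution for a total time $\tau$. Let $\Lambda_H=\max_p\big(|U_p|+\sum_q(|T_{pq}|+|V_{pq}|)\big)$, and assume that $\Lambda_H\tau\ge1$ and $1/\epsilon$ are polynomially bounded in $N$. Terms on disjoint orbitals commute, so nested commutators of $\ell+1$ terms have total norm $O(N\Lambda_H^{\ell+1})$. By the commutator bound of [17], a Suzuki formula of order $\ell$ needs $O\big(\Lambda_H\tau(N\Lambda_H\tau/\epsilon)^{1/\ell}\big)$ steps. These steps have $\lambda=O(1)$ and use constantly many distinct times. For large $\ell$ and $d=1$, the gate count is

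$$
N^{o(1)}\big(N^{25/12}+N^{4/3}\Lambda_H\tau\big), \tag{9}
$$

compared with $N^{2+o(1)}\Lambda_H\tau$ for the swap network. If all coefficients are bounded by one and $\tau\ge1$, Eq. (9) is $N^{7/3+o(1)}\tau$. Larger $d$ gives $N^{O(1/\delta)}+N^{2+\delta}\tau$.

## Subquadratic Basis Rotations and Slater Determinants

A change of orbitals is specified by an $N\times N$ unitary $u$. Write $u=e^{-ih}$ with $\|h\|\le\pi$. The corresponding many-body operator is $\exp(-i\sum_{pq}h_{pq}a_p^\dagger a_q)$, a hopping evolution with $\lambda=O(\sqrt N)$. By Eq. (8), it can be applied $r$ times in sequence, to arbitrary input states, with

$$
N^{o(1)}\big(N^{2d}+rN^{3/2+g}\big) \tag{10}
$$

gates. For $d=1$, the set-up matches the cost of a single Givens network up to $N^{o(1)}$, and each use costs $N^{11/6+o(1)}$. This bound does not rely on fast matrix multiplication.

Applying the rotation to a computational basis state prepares any Slater determinant. At constant filling, Eq. (10) improves polynomially on the $\eta(N-\eta)$ Givens rotations per copy used for $\eta$ electrons in [2, 11], once polynomially many copies are needed.

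The result also extends to Hamiltonians with general two-electron integrals. Their double-factorized Trotter steps [18] alternate fixed basis rotations with fixed density-density evolutions. After a polynomial set-up, each such factor costs $N^{3/2+\delta}$ gates in place of $O(N^2)$.

## Conclusion

The quadratic gate count of a dense Trotter step can be made a one-time cost. With $d=1$, the total is polynomially below $r\binom N2$ for every choice of coefficients and step length, as soon as $r\ge N^{c}$ for some $c>1/12$. The saving depends on the same coefficients recurring, whereas the gate lower bounds of [19] allow the Hamiltonian to vary in time.

The improvement is asymptotic, and its constants are large. It gives up linear connectivity and stores as many ancillas as there are set-up gates. The classical controller still performs $\lambda N^{2+o(1)}$ operations per step. The conjecture of [2] in its literal form, for one exact unitary step, is not settled here. What fails is its extension to the cost per step of an adaptive simulation. It remains open whether almost linear steps are possible with only a quadratic set-up, and whether arbitrary basis rotations can be made almost linear as well.

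## Appendix A: The Noisy Gate

Let $M$ be $s$-flat, let $m$ be as in Eq. (4), and put $\mu=s/m\ge G$. Take one copy of each state $|M,p\rangle$. If register $p$ contains $q$, we say that it holds the pair $(p,q)$. The circuits for the following steps are given in Appendix C.

**Removing clashes.** Two held pairs *clash* if they share an index. Flag each register whose pair clashes with another, measure the flags, and measure the flagged registers. Let $D$ be the set of indices in the flagged pairs.

A given pair is held with probability at most $m/s^2$, and each index belongs to at most $2s$ possible pairs. Different registers are independent, so the expected number of clashes is at most $L(2m/s)^2/2$. Each clash involves at most three indices. By Markov's inequality,

$$
|D|\le12Lm^2/s^2 \tag{A1}
$$

with probability at least $1/2$. If Eq. (A1) fails, discard the registers and try again, up to $O(\log L)$ times. The data have not yet been touched.

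The configurations consistent with the record are exactly those in which the unflagged pairs are mutually disjoint and avoid $D$. The registers $p\notin D$ are therefore in a superposition of all such matchings, with amplitudes proportional to $\prod_{(p,q)}\theta\sqrt{m-1}\,M_{pq}$.

**Applying the pairs.** Controlled on the matching, apply $\prod_{(p,q)}\gamma_p\gamma_q$ to the data. The factors commute because the pairs are disjoint.

**Erasing the addresses.** Identify the indices with the field $\mathbb F$ of $L$ elements, with trace $\mathrm{Tr}:\mathbb F\to\mathbb F_2$. Fix an $\mathbb F_2$-subspace $\mathcal A$ with $m$ elements, and let $\mathcal A^\perp$ be its annihilator under $\mathrm{Tr}(xy)$. Let $f$ be a polynomial over $\mathbb F$, chosen below. On each register $p\notin D$, apply the isometry

$$
|\emptyset\rangle\mapsto|0,0\rangle,\qquad
|q\rangle\mapsto\frac{-1}{\sqrt{m-1}}\sum_{c\in\mathcal A\setminus\{0\}}(-1)^{\mathrm{Tr}(cf(q))}|cq,c\rangle.
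$$

Then apply the additive Fourier transform on $\mathbb F^2$ and measure. The outcome $(\alpha,\beta)$ has amplitude $1/L$ from $|\emptyset\rangle$. From $|q\rangle$ it has amplitude $\xi(q)/(L\sqrt{m-1})$, where character orthogonality gives

$$
\xi(q)=1-m\,\mathbf 1\big[\alpha q+\beta+f(q)\in\mathcal A^\perp\big]. \tag{A2}
$$

Using the outcome of register $p$, define $R_{pq}=(1-\xi(q))M_{pq}$ for $p\notin D$. Let the other rows of $R$ be zero. With $P$ the projector onto the indices outside $D$, set

$$
M'=P(M-R)P=M-R-E,\qquad E=(M-PMP)-R(1-P). \tag{A3}
$$

**The operator applied.** The factors $\sqrt{m-1}$ cancel. Up to an outcome-independent constant, the Kraus operator on the data is the sum over matchings of $\prod_{(p,q)}\theta M'_{pq}\gamma_p\gamma_q$. Let $v_p$ be row $p$ of $M'$, and consider the element of the exterior algebra

$$
\Omega=\bigwedge_{p\notin D}(1+\theta\,e_p\wedge v_p)=\exp_\wedge\Big(\theta\sum_{pq}M'_{pq}\,e_p\wedge e_q\Big). \tag{A4}
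$$

The Kraus operator is the image of $\Omega$ under the linear map sending a wedge of orthonormal vectors to the product of their Majorana operators. This map is independent of the orthonormal basis.

Write the bivector in Eq. (A4) in canonical form as $\sum_j\tan\phi_j\;x_j\wedge y_j$, with all $x_j,y_j$ orthonormal and $|\phi_j|<\pi/2$. The image of $\Omega$ is

$$
\prod_j\big(1+\tan\phi_j\,\gamma(x_j)\gamma(y_j)\big)=\|\Omega\|\exp\Big(\sum_j\phi_j\gamma(x_j)\gamma(y_j)\Big).
$$

The exponential rotates each plane by $2\phi_j$, so it equals $\Gamma(C(\theta\hat M'))$. This is the classical relation between exterior exponentials and the Cayley transform [20]. It proves Eq. (6). It also shows that, given the clash record, the outcomes have probability proportional to $\|\Omega\|^2$, independently of the data.

**Rows of $R$.** Choose $f$ uniformly among polynomials of degree less than $k=O(\log L)$, so that $k\le\mu$. Fix a row and an outcome. The indicators in Eq. (A2) are $k$-wise independent with mean $1/m$. The number of nonzero entries in that row of $R$ thus has $k$th factorial moment at most $\mu^k$. It reaches $8\mu$ with probability at most $\mu^k/(8\mu-k)^k\le7^{-k}$.

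We choose a separate $f$ for each level below each level-$0$ matrix. Once the earlier choices are fixed, only polynomially many rows and outcomes are possible at that level. A union bound gives an $f$ for which *every* such row of $R$ has at most $8\mu=s'$ nonzero entries. This can be checked classically in polynomial time. In particular, $\|v_p\|\le9$ for every outcome.

**Columns of $R$.** Exterior multiplication by $e_p\wedge v_p$ has norm at most $\|v_p\|\le9$. Inserting the factor for row $p$ in Eq. (A4) therefore changes the norm of the remaining product by a factor between $1-9\theta$ and $1+9\theta$. Conditioned on all other outcomes, each outcome of register $p$ has at most $\big(\frac{1+9\theta}{1-9\theta}\big)^2\le2$ times its uniform probability. By averaging, the same holds when conditioning on any subset of the other outcomes.

Reveal the outcomes one at a time. Each of the at most $s$ candidate rows contributes to a given column with conditional probability at most $2/m$. The number $X$ of contributions satisfies $\mathbb E\,e^X\le e^{2(e-1)\mu}$, so $\Pr[X\ge8\mu]\le e^{-4\mu}$. We declare failure if any column reaches $8\mu$ entries, which has probability at most $Le^{-4G}$. Otherwise $R/8$ is $s'$-flat, since $|R_{pq}|\le m/s=8/s'$. This proves property 1.

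Finally, $E$ is supported on entries of $M$ whose row or column lies in $D$. By Eqs. (A1) and (4), there are at most $2s|D|\le24LG$ of these. Entrywise, $|E|\le|M|+|R|$, so $\||E|\|\le9$. This proves property 2.

## Appendix B: Correction by Group Commutators

Fix $J$, and write $\simeq$ for equality up to $O(\sigma^J)$ in operator norm. The target is $Q=C(\theta_i\hat M)$. Each noisy call announces matrices $R$ and $E$, and hence

$$
Y_1=\theta_{i+1}\hat R/8,\qquad Y_2=\theta_{i+1}\hat E,
$$

both of norm $O(\sigma^2)$. Let $W_1$ be the ideal gate for $R/8$ at level $i+1$, and let $W_2=e^{2Y_2}$. Call these rotations *trusted*. They and their transposes are available by induction on the level or as direct gates. We treat them as exact here. Their errors add afterwards by the triangle inequality.

A *polynomial* will mean a real linear combination of words in $Q$, the trusted rotations announced so far, and their transposes. The number of words, their lengths and the coefficients must be bounded independently of $L$. The coefficients may depend on $\sigma$.

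**The error of one call.** For $a=1,2$, the matrix $(W_a-W_a^{\mathsf T})/4$ equals $Y_a(1-Y_a^2)^{-1}$ or $\frac12\sinh2Y_a$. Inverting this power series and truncating shows that $Y_a\simeq$ a polynomial. The same then holds for $Y=8Y_1+Y_2$.

Put $B=(1-\theta_i\hat M)^{-1}=(1+Q)/2$. Since $\theta_i=\sigma^2\theta_{i+1}$, the noisy gate applies

$$
C(\theta_i\hat M-\sigma^2Y)=Q+2\sum_{k\ge1}B(-\sigma^2YB)^k\simeq(1+\sigma^2X)Q \tag{B1}
$$

for a known polynomial $X$. Using $-M$ gives the same statement for $Q^{\mathsf T}$.

**Raising the order.** Introduce ancillary registers of $L$ Majoranas each, and label the input register $0$. Let $e_a$ denote the basis vector labelling register $a$, and let $\iota=e_0\otimes1$. Say that a procedure has *order $j$* if, on every run without failure, its overall rotation $\Phi$ satisfies

$$
\Phi\iota\simeq(\iota+\sigma^jX)Q, \tag{B2}
$$

where $X=\sum_ae_a\otimes X_a$ is a known column of polynomials. The procedure must use constantly many calls and registers. Equation (B1) gives order $2$. We construct order $j+1$ from order $j\ge2$, simultaneously for $Q$ and $Q^{\mathsf T}$.

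First run the order-$j$ procedure. Since $\Phi\iota$ is an isometry,

$$
\sigma^j(X_0+X_0^{\mathsf T})\simeq-\sigma^{2j}X^{\mathsf T}X.
$$

The symmetric part of $X_0$ thus contributes only $\sigma^{2j}$ times a polynomial, and $2j\ge j+1$. The rest of $X$ is a sum of constantly many terms

$$
c\,\big(e_a\otimes w-\delta_{a0}\,e_0\otimes w^{\mathsf T}\big), \tag{B3}
$$

with $w$ a word. To cancel one such term, take a fresh register $z$ and define the antisymmetric matrices

$$
Z_1=e_ae_z^{\mathsf T}\otimes w-e_ze_a^{\mathsf T}\otimes w^{\mathsf T},\qquad
Z_2=(e_ze_0^{\mathsf T}-e_0e_z^{\mathsf T})\otimes1.
$$

Multiplying out gives $[Z_1,Z_2]\iota=e_a\otimes w-\delta_{a0}e_0\otimes w^{\mathsf T}$. With $\rho=-c\sigma^{j-1}$, Taylor expansion yields

$$
e^{\sigma Z_1}e^{\rho Z_2}e^{-\sigma Z_1}e^{-\rho Z_2}\simeq1-c\sigma^j[Z_1,Z_2]+\sigma^{j+1}X', \tag{B4}
$$

where $X'$ is a matrix of polynomials. Indeed, every other nonconstant term carries a factor $\sigma^2\rho$ or $\sigma\rho^2$. Applying Eq. (B4) cancels the term (B3) and adds only terms of order $j+1$.

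The rotation $e^{\rho Z_2}$ consists of $L$ plane rotations between two registers, so it is a direct gate. To obtain $e^{\pm\sigma Z_1}$, apply $w$ to register $z$, apply $L$ plane rotations between $a$ and $z$, and apply $w^{\mathsf T}$ to $z$. Each occurrence of $Q$ or $Q^{\mathsf T}$ in these words is implemented by the order-$j$ procedure, with fresh ancillas.

These imperfect calls act only on $z$ and their own ancillas. The $z$ block of $\Phi\iota$ starts at zero and is fed only by rotations of angle $O(\sigma)$. It is therefore always $\simeq\sigma$ times a polynomial. By Eq. (B2), each imperfect call changes $\Phi\iota$, relative to a perfect call, by $\sigma^{j+1}$ times a column of polynomials. After treating every term (B3), we have a procedure of order $j+1$.

**The many-body error.** At order $J$, we have $\Phi\iota=\iota Q+O(\sigma^J)$. Since $\Phi$ is orthogonal, both of its off-diagonal blocks are $O(\sigma^J)$. Thus $\Phi=Q\oplus Q'+O(\sigma^J)$, where the rotation $Q'$ is the polar factor of the ancillary block. Up to phase, $\Gamma(\Phi)$ is within $O(L\sigma^J)$ of $\Gamma(Q\oplus Q')$.

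We place the ancillas last in the Jordan–Wigner order, so that $\Gamma(Q\oplus Q')$ is a tensor product. The outcome probabilities do not depend on the input. Discarding the ancillas therefore implements $\Gamma(Q)$ with diamond-norm error $O(L\sigma^J)$.

## Appendix C: Circuit Primitives

**Majorana operators.** Only $O(L)$ fermionic modes are in use at any time. With $O(L\log L)$ CNOT gates we can pass to and from the Bravyi–Kitaev encoding [21], in which every Majorana operator is a Pauli string of weight $O(\log L)$. A controlled $\gamma_p$, or a plane rotation $e^{\phi\gamma_p\gamma_q}$, then costs $O(\log L)$ gates.

**Direct gates.** Suppose $M$ has $y$ nonzero entries, $\||M|\|=O(1)$ and $|\theta|=O(\sigma)$. A Suzuki formula of even order $J$ over the individual entries approximates $e^{2\theta\hat M}$ by $O(y)$ plane rotations. For a constant $c_J$, the degree-$k$ Taylor term of this product is dominated entrywise by $\big(c_J|\theta|(|M|+|M|^{\mathsf T})\big)^k$. The same holds for the exact exponential. The two series agree through degree $J$, so the error as a rotation is $O(\sigma^{J+1})$.

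**Clashes and pairs.** A reversible sorting network sorts the at most $2L$ held indices with $\tilde O(L)$ gates. Comparing neighbours and returning the results to their registers gives the clash flags, after which the workspace is uncomputed.

For a matching, sorting also gives the indicator vector $x$ of the indices used and the sign of the sorting permutation. The product of the pairs equals that sign times $\gamma_1^{x_1}\cdots\gamma_L^{x_L}$. We apply it with $L$ controlled Majorana operators and then uncompute. The measurement in Eq. (A2) needs only arithmetic in $\mathbb F$, and costs $\tilde O(1)$ per register.

**Batches.** The state in Eq. (5) has real amplitudes. It can be prepared in $O(\log L)$ rounds, each rotating one qubit by an angle that depends on the preceding qubits. Each round uses a table of $O(L)$ angles, stored to $O(\log L)$ bits. Beals *et al.* [22] show by sorting that $L$ simultaneous coherent lookups in such a table cost $\tilde O(L)$ gates in total. Looking up the angles, rotating, and undoing the lookups therefore prepares $L$ copies with $\tilde O(L)$ gates, to any inverse-polynomial error.

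## Appendix D: The Interaction Term

Round all phases in $e^{-iH_Vt}$, modulo $2\pi$, to $b=O(\log N)$ bits, and put $\zeta=e^{2\pi i/2^b}$. Up to error $O(N^22^{-b})$, the gate multiplies the occupation state $|x\rangle$ by $\zeta^{x^{\mathsf T}\Theta x}$ for an integer matrix $\Theta$. Quadratic phases can be teleported with linear corrections [9, 10]. Take the resource state

$$
|\Theta\rangle\propto\sum_{y\in\mathbb Z_{2^b}^N}\zeta^{y^{\mathsf T}\Theta y}|y\rangle,
$$

subtract $x$ from $y$, and measure the resource. The outcome $z$ is uniform, and $|x\rangle$ acquires the phase $\zeta^{(x+z)^{\mathsf T}\Theta(x+z)}$. After computing $(\Theta+\Theta^{\mathsf T})z$ classically, we remove the unwanted linear phase with $N$ single-qubit gates. The step uses $\tilde O(N)$ gates and one resource state.

To make $\lceil N^c\rceil$ copies, prepare a uniform superposition of $N\times\lceil N^c\rceil$ matrices $Y$. Compute $\Theta Y$, apply the phase $\zeta^{y^{\mathsf T}\Theta y}$ for each column $y$, and uncompute.

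For $c\ge1/2$, this matrix product has exponent at most $1+c+1/(4c)$ over every field [23, 24]. These rectangular bounds extend OpenAI's proof that the square exponent is at most $9/4$. We use a fixed rational bilinear algorithm, applied recursively. After clearing denominators, all intermediate values are integers of $O(\log N)$ bits, so a reversible implementation adds only logarithmic factors.

Choose $c=1/(4g)\ge3/4$. One batch then costs $N^{1+g+1/(4g)+o(1)}$ gates, which is $N^{1+g+o(1)}$ per copy. Making batches as needed, and taking $b$ large enough that the total rounding error is at most $\epsilon/2$, gives the remaining terms of Eq. (2).

## References

[1] R. Babbush *et al.*, Phys. Rev. X **8**, 011044 (2018).

[2] I. D. Kivlichan, J. McClean, N. Wiebe, C. Gidney, A. Aspuru-Guzik, G. K.-L. Chan and R. Babbush, Phys. Rev. Lett. **120**, 110501 (2018).

[3] G. H. Low and N. Wiebe, arXiv:1805.00675.

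[4] G. H. Low, Y. Su, Y. Tong and M. C. Tran, arXiv:2211.09133.

[5] J. Günther and A. W. Harrow, arXiv:2610.00950.

[6] W. Kretschmer, arXiv:2212.14399.

[7] W. J. Huggins, T. Khattar and N. Wiebe, arXiv:2506.00132.

[8] F. Sun, arXiv:2611.34740.

[9] W. J. Huggins and J. R. McClean, arXiv:2305.09638.

[10] D. Gottesman and I. L. Chuang, Nature **402**, 390 (1999).

[11] Z. Jiang, K. J. Sung, K. Kechedzhi, V. N. Smelyanskiy and S. Boixo, Phys. Rev. Applied **9**, 044036 (2018).

[12] N. C. Jones *et al.*, New J. Phys. **14**, 115023 (2012).

[13] A. M. Dalzell *et al.*, *A distillation-teleportation protocol for fault-tolerant QRAM* (2025).

[14] E. Campbell, Phys. Rev. Lett. **123**, 070503 (2019).

[15] C. M. Dawson and M. A. Nielsen, Quantum Inf. Comput. **6**, 81 (2006).

[16] M. Suzuki, J. Math. Phys. **32**, 400 (1991).

[17] A. M. Childs, Y. Su, M. C. Tran, N. Wiebe and S. Zhu, Phys. Rev. X **11**, 011020 (2021).

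[18] M. Motta *et al.*, npj Quantum Inf. **7**, 83 (2021).

[19] A. Zlokapa, R. R. Allen and A. W. Harrow, arXiv:2607.19852.

[20] P. Lounesto, *Clifford Algebras and Spinors*, 2nd ed. (Cambridge University Press, 2001).

[21] S. B. Bravyi and A. Yu. Kitaev, Ann. Phys. **298**, 210 (2002).

[22] R. Beals *et al.*, Proc. R. Soc. A **469**, 20120686 (2013).

[23] P. Uznański, arXiv:2610.10494, Corollary 1.2.

[24] A. Amanov, M. van den Berg and J. Zuiddam, arXiv:2610.30054, Theorem 1.2.
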